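\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Rc}{\mathcal R}
\newcommand{\ds}{\dot\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}

\title[A short proof of Penrose's theorem in a Finsler spacetime]
{A short proof of Penrose's singularity theorem in a Finsler spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Finslerian Penrose theorem of Aazami and
Javaloyes, in its original generality. One inequality, obtained by sliding
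curves along a timelike flow, shows both that the future horizon of a trapped
surface is ruled by normal geodesics and that their affine length is bounded.
No use is made of Jacobi fields, focal points, the Raychaudhuri equation,
convex neighborhoods, or invariance of domain.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short proof of Penrose's singularity theorem \cite{Pen}
in the form that Aazami and Javaloyes established for Finsler spacetimes
\cite[Theorem 7.6]{AJ}. It says that a globally hyperbolic Finsler spacetime
is future lightlike incomplete if it has a noncompact Cauchy hypersurface, a
compact achronal trapped surface $P$, and nonnegative Ricci curvature in
lightlike directions. The metric is defined only on and near the causal
cones, and it may fail to be smooth in timelike directions.

The proof in \cite{AJ} adapts Chapters 10 and 14 of O'Neill's book \cite{ON}.
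Minguzzi \cite{Min15} gave another one, for metrics smooth on the slit
tangent bundle, based on the Raychaudhuri equation and on convex
neighborhoods; in that setting he also showed that global hyperbolicity
follows from the existence of a Cauchy hypersurface. Versions for cone
structures, weighted metrics and metrics of low regularity are found in
\cite{Min19,LMO,EMOO}. In the smooth setting these proofs have a common plan,
with four steps. First, a causal curve from $P$ that avoids $I^+(P)$ is a
lightlike geodesic normal to $P$. Second, the curvature hypothesis produces a
focal point along it. Third, beyond a focal point the geodesic enters
$I^+(P)$. Fourth, the future horizon of $P$ is then a compact topological
hypersurface, which cannot be projected into a noncompact Cauchy hypersurface.
The first and third steps are the laborious ones. In \cite{AJ} they need
separate deformations for acceleration, corners, lack of orthogonality and
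focal points.

Here the first three steps are drawn from one observation, Lemma
\ref{lem:key}. Let $\sigma$ be a lightlike curve from $P$ to a point outside
$I^+(P)$, not assumed to be a geodesic, and let $T$ be a timelike vector
field. The $T$-component of the geodesic equation can always be made to hold
by reparametrizing $\sigma$. Once it holds, sliding a curve along the flow of
$T$ changes its energy density by a total derivative, to leading order. Any
gain of energy can therefore be spread evenly along the curve, making it
timelike, and so no gain is possible. At first order this says that $\sigma$
is an unbroken geodesic normal to $P$. At second order, tested on $n-2$
explicit fields, it bounds the affine length of $\sigma$, so that focal points
never have to be introduced. As for the fourth step, we only use that a
connected curve joining $I^+(P)$ to the complement of $J^+(P)$ must cross the
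horizon.

The individual devices have precedents, and our contribution is the way in
which they are combined. Correcting a variation in a timelike direction, so as
to pass from an integral inequality to a pointwise one, is classical for
lightlike geodesics \cite[Section 4.5]{HE}, \cite[Theorem 10.72]{BEE}. The
closest form of it that we know is Minguzzi's deformation of imprisoned
Finsler geodesics along a timelike flow \cite[Section 3]{Min26}, which builds
on work of Krasnikov \cite{Kra} and contains the expansion \eqref{eq:slide} in
essence. Our reparametrization is the integrating factor familiar from
Fermat's principle \cite{Per}. The test fields are those of
\cite[Proposition 10.43]{ON} (see also \cite{FK}), and the final projection
onto the Cauchy hypersurface is Penrose's own.

Sections \ref{sec:prelim} and \ref{sec:causal} contain what we need about
cones and causal curves. Section \ref{sec:curv} recalls the Chern connection
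and trapped surfaces; the identities listed there are the only facts of
Finsler geometry that we quote. The main inequality and its consequences are
in Section \ref{sec:horizon}, and the theorem is proved in Section
\ref{sec:Penrose}.

\section{Preliminaries on Finsler spacetimes}\label{sec:prelim}

Throughout, $M$ is a connected smooth manifold of dimension $n\ge3$. (There
are no trapped surfaces when $n=2$.)

\begin{defi}\label{def:FS}
Let $A\subset TM\setminus\mathbf 0$ be an open set such that each
$A_p=A\cap T_pM$ is a nonempty convex cone whose closure contains no line. Let
$\C$ be the boundary of $A$ in $TM\setminus\mathbf 0$, and let
$N\subset TM\setminus\mathbf 0$ be a conic open neighborhood of $\C$. We call
$(M,L)$ a \emph{Finsler spacetime} if $L\colon A\cup N\to\R$ is positively
homogeneous of degree two, positive on $A$, zero on $\C$ and smooth on $N$,
and if the \emph{fundamental tensor}
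\[
g_v(u,w)=\frac12\,\frac{\partial^2}{\partial s\,\partial t}
L(v+tu+sw)\Big|_{s=t=0}
\]
is nondegenerate for all $v\in N$.
\end{defi}

Every Finsler spacetime in the sense of \cite[Definition 2.1]{AJ} has these
properties, and the other conditions imposed there will not be needed. For
$v\in N$ put $\theta_v=g_v(v,\cdot)$. By homogeneity, $2\theta_v$ is the fiber
derivative of $L$ at $v$, $\theta_v(v)=L(v)$, and $\theta_{cv}=c\,\theta_v$
for $c>0$. By nondegeneracy, $\theta_v\neq0$.

\begin{lemma}\label{lem:cone}
After shrinking $N$, we have $A\cap N=\{v\in N:L(v)>0\}$. Moreover, for every
$v\in\C_p=\C\cap T_pM$:
\begin{enumerate}[(i)]
\item $\theta_v(w)>0$ for all $w\in A_p$;
\item $g_v(w,w)<0$ if $\theta_v(w)=0$ and $w\notin\R v$;
\item if $w\in\C_p$ and $\theta_w=\theta_v$, then $w=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta_v\ne0$, each $v\in\C$ has an open neighborhood $U\subset N$ for
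which $U\cap\{L>0\}$ is connected. This set contains $U\cap A\neq\emptyset$
and misses the boundary of $A$, so it equals $U\cap A$. Replace $N$ by the
cone generated by these neighborhoods. As $\theta_v\neq0$, it also follows
that $v$ lies in the closure of $A_p$.

(i) If $w\in A_p$, then $v+tw\in A_p$ for $t>0$ by convexity, so
$\theta_v(w)\ge0$. A nonzero linear form that is nonnegative on an open set is
positive there.

(ii) Let $w\in\ker\theta_v$. By (i), $v+tw\notin A$, so for small $t$ we have
$0\ge L(v+tw)=t^2g_v(w,w)+O(t^3)$. Thus $g_v$ is negative semidefinite on
$\ker\theta_v$. If $g_v(w,w)=0$, the Cauchy--Schwarz inequality shows that
$g_v(w,\cdot)$ vanishes on $\ker\theta_v$. It is then a multiple of
$g_v(v,\cdot)$, and $w\in\R v$.

(iii) Here $\theta_v(w)=L(w)=0$, and $v+tw$ lies in the closure of $A_p$ for
$t\ge0$, so the same expansion gives $g_v(w,w)\ge0$. By (ii), $w=cv$. Now
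$c>0$ because the closure of $A_p$ contains no line, and $\theta_w=c\,\theta_v$
gives $c=1$.
\end{proof}

\section{Causality}\label{sec:causal}

Vectors in $A$, $\C$ and $A\cup\C$ are called \emph{timelike},
\emph{lightlike} and \emph{causal}, respectively; thus all of them are
future-pointing. As in \cite{AJ}, curves are piecewise smooth, and these
adjectives apply to a curve when they apply to all its one-sided velocities.
We write $p\ll q$ if a timelike curve runs from $p$ to $q$, and $p\le q$ if a
causal curve does or $p=q$. The sets $I^\pm(B)$ and $J^\pm(B)$ are defined from
these relations as usual. The sets $I^\pm(B)$ are open, because $A$ is open and
an endpoint of a curve can be moved by a $C^1$-small change in a chart.

The \emph{future horizon} of $B$ is $E^+(B)=J^+(B)\setminus I^+(B)$, and $B$
is \emph{achronal} if $B\cap I^+(B)=\emptyset$. A \emph{Cauchy hypersurface}
is a set that every inextendible timelike curve meets exactly once. Global
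hyperbolicity includes the compactness of the \emph{diamonds}
$J^+(p)\cap J^-(q)$, and we shall only use that they are closed.

Fix a complete Riemannian metric $h$ on $M$. Since the cones $A_p$ are convex,
a partition of unity yields a smooth timelike vector field $T$, which we take
of $h$-length one. Its flow $\phi_t$ is defined for all $t\in\R$. The orbits
are inextendible timelike curves, for an endpoint of an orbit would be a zero
of $T$.

\begin{lemma}\label{lem:closed}
If the diamonds are closed and $P$ is compact, then $J^+(P)$ is closed.
\end{lemma}

\begin{proof}
Let $p_j\le q_j$ with $p_j\in P$ and $q_j\to q$; we may assume that
$p_j\to p\in P$. Fix $t\in(0,1)$. For large $j$ we have
$\phi_{-t}(p)\ll p_j\le q_j\ll\phi_1(q)$, so $q$ belongs to the closed set
$J^+(\phi_{-t}(p))\cap J^-(\phi_1(q))$. Hence
$\phi_{-t}(p)\in J^+(\phi_{-1}(p))\cap J^-(q)$, and $t\to0$ gives $p\le q$.
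\end{proof}

Given a curve $c$ and a continuous, piecewise smooth function $u$, define the
curve $c^u(s)=\phi_{u(s)}(c(s))$. Its velocity is $d\phi_u(\dot c+\dot u\,T)$.
For $v\in N$ set
\[
\alpha(v)=\theta_v(T),\qquad
\beta(v)=\frac12\,\frac{d}{dt}L(d\phi_t(v))\Big|_{t=0}.
\]
These smooth functions are positively homogeneous of degrees one and two, and
$\alpha>0$ on $\C$ by Lemma \ref{lem:cone}(i). For small $u$ and $\dot u$,
Taylor's formula gives
\begin{equation}\label{eq:slide}
L(\dot c^{\,u})=L(\dot c)+2\big(\alpha(\dot c)\,\dot u+\beta(\dot c)\,u\big)
+O(u^2+\dot u^2),
\end{equation}
uniformly as long as $\dot c$ stays in a compact subset of $N$.

\begin{lemma}\label{lem:push}
If a causal curve $\sigma\colon[0,\ell]\to M$ has a timelike velocity
somewhere, then $\sigma(0)\ll\sigma(\ell)$.
\end{lemma}

\begin{proof}
The curve is timelike on some $[a,b]\subset(0,\ell)$ with $a<b$. Its lightlike
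velocities form a compact set, on which $\lambda\alpha>|\beta|$ for some
constant $\lambda>0$. Choose a smooth function $u$ equal to $e^{\lambda s}-1$
on $[0,a]$ and to $1-e^{\lambda(\ell-s)}$ on $[b,\ell]$. On these two
intervals $\dot u>\lambda|u|$, so $\alpha(\ds)\dot u+\beta(\ds)u>0$ wherever
$\ds$ is lightlike.

Every point of a closed smooth piece of $\sigma$ now has a neighborhood in
that piece on which $\sigma^{\vep u}$ is timelike for all small $\vep>0$.
Where $\ds$ is timelike this holds because $A$ is open. Where $\ds$ is
lightlike it follows from \eqref{eq:slide} and $L(\ds)\ge0$. By compactness
some $\sigma^{\vep u}$ is timelike throughout, and it has the same endpoints
as $\sigma$.
\end{proof}

\section{Chern connection, curvature, and trapped surfaces}\label{sec:curv}

A \emph{variation} of a lightlike curve $\sigma\colon[0,\ell]\to M$ is a
continuous map $x(s,\vep)=\sigma_\vep(s)$ with $\sigma_0=\sigma$ that is
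smooth when $s$ is restricted to each smooth piece of $\sigma$. For small
$\vep$ the velocities $\partial_sx$ lie in $N$. Write $g=g_{\partial_sx}$, and
let $D_s$ and $D_\vep$ be the Chern covariant derivatives with reference
vector $\partial_sx$. Along $\sigma$ a prime denotes $D_s$, and
$V=\partial_\vep x|_{\vep=0}$ and $a=D_\vep\partial_\vep x|_{\vep=0}$ are the
variation field and the acceleration. \emph{Geodesics} are the solutions of
$D_s\ds=0$. Let $R_v$ be the Chern curvature and put $\Rc_vw=R_v(w,v)v$.

We use the following standard identities, which are local and hold in any
signature; see \cite[Section 2]{JS} for (a)--(c), and \cite[Section 3.4]{BCS}
and \cite[Proposition 2.4]{Min15} for (d).
\begin{enumerate}[(a)]
\item $D_\vep\partial_sx=D_s\partial_\vep x$.
\item $\partial_*\,g(X,Y)=g(D_*X,Y)+g(X,D_*Y)+2C(D_*\partial_sx,X,Y)$ for
$*=s,\vep$. Here the Cartan tensor $C$ is trilinear and vanishes when one of
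its arguments is $\partial_sx$.
\item If $\sigma$ is a geodesic, then
$D_\vep D_s\partial_sx|_{\vep=0}=V''+\Rc_{\ds}V$.
\item $\Rc_vv=0$, $\ \theta_v\circ\Rc_v=0$, and
$g_v(\Rc_vu,w)=g_v(R_v(v,u)w,v)$.
\end{enumerate}

By (b), geodesics preserve $L$, so the geodesic equation defines a smooth local
flow on $\C=\{v\in N:L(v)=0\}$. Let $\gamma_z$ be the maximal geodesic with
initial velocity $z\in\C$. The spacetime is \emph{future lightlike complete}
if every $\gamma_z$ is defined on $[0,\infty)$.

From (a) and (b) we obtain the first variation of the energy density,
\begin{equation}\label{eq:first}
\tfrac12\,\partial_\vep L(\ds_\vep)=g(D_s\partial_\vep x,\partial_sx)
=\partial_s\,g(\partial_\vep x,\partial_sx)-g(\partial_\vep x,D_s\partial_sx).
\end{equation}
If $\sigma$ is a geodesic, then by (a)--(c) the $\vep$-derivative of the last
expression at $\vep=0$ is
$\frac{d}{ds}\big(g(a,\ds)+g(V,V')\big)-g(V,V''+\Rc_{\ds}V)$. That is,
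\begin{equation}\label{eq:second}
\tfrac12\,\partial^2_\vep L(\ds_\vep)\big|_{\vep=0}
=\frac{d}{ds}\,g(a,\ds)+g(V',V')-g(\Rc_{\ds}V,V).
\end{equation}

The \emph{Ricci curvature} is $\Ric(v)=\operatorname{tr}\Rc_v$; by (d), this
is the definition used in \cite{AJ}. Let $v$ be lightlike, and let
$e_1,\dots,e_{n-2}\in\ker\theta_v$ satisfy $g_v(e_i,e_j)=-\delta_{ij}$.
Together with $v$, these vectors form a basis of $\ker\theta_v$. Since $\Rc_v$
annihilates $v$ and takes values in $\ker\theta_v$,
\begin{equation}\label{eq:ric}
\Ric(v)=-\sum_{i=1}^{n-2}g_v(\Rc_ve_i,e_i).
\end{equation}

Now let $P$ be a submanifold of codimension two that is \emph{spacelike},
meaning that no causal vector is tangent to it. A vector $z\in\C_p$, $p\in P$,
is \emph{normal} to $P$ if $T_pP\subset\ker\theta_z$. By Lemma
\ref{lem:cone}(ii), $g_z$ is then negative definite on $T_pP$. The second
fundamental form in the direction $z$ is the part of $\nabla^z_XY$ that is
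$g_z$-orthogonal to $T_pP$, where $X,Y$ are tangent to $P$ and $\nabla^z$ is
the Chern connection with reference vector $z$. Its $g_z$-trace is the mean
curvature vector $H_z$. In a local frame $X_1,\dots,X_{n-2}$ of $P$,
\[
k(z):=g_z(H_z,z)=\sum_{i,j}G^{ij}\,g_z(\nabla^z_{X_i}X_j,z),
\qquad (G^{ij})=\big(g_z(X_i,X_j)\big)^{-1}.
\]
So $k$ is continuous, and $k(cz)=c\,k(z)$ for $c>0$. If $e_1,\dots,e_{n-2}$ is
a basis of $T_pP$ with $g_z(e_i,e_j)=-\delta_{ij}$, and $a_i$ is the initial
$\nabla^z$-acceleration of any curve in $P$ with initial velocity $e_i$, then
\begin{equation}\label{eq:k}
k(z)=-\sum_{i=1}^{n-2}g_z(a_i,z).
\end{equation}

\begin{defi}
A nonempty spacelike submanifold $P$ of codimension two is a \emph{trapped
surface} if $k(z)>0$ for every lightlike $z$ normal to $P$.
\end{defi}

\section{Future horizons in Finsler spacetimes}\label{sec:horizon}

The next lemma is the core of the proof. Note that $\sigma$ may have breaks
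and is not assumed to be a geodesic.

\begin{lemma}\label{lem:key}
Let $\sigma$ be a causal curve from a set $P$ to a point $q\notin I^+(P)$.
Then $\sigma$ is lightlike, and it can be reparametrized on an interval
$[0,\ell]$ so that the following holds. If $\sigma_\vep$ is a variation of
$\sigma$ by curves from $P$ to $q$, and
\[
L(\ds_\vep)=\vep^mf+O(\vep^{m+1})\quad\text{uniformly on }[0,\ell],
\]
where $m\in\{1,2\}$ and $f$ is smooth on each piece, then
$\int_0^\ell f\,ds\le0$.
\end{lemma}

\begin{proof}
The curve is lightlike by Lemma \ref{lem:push}. Write $\alpha$ and $\beta$ for
$\alpha(\ds)$ and $\beta(\ds)$. We first arrange that
\begin{equation}\label{eq:gauge}
\alpha\ \text{is continuous, and}\ \dot\alpha=\beta\ \text{on each piece.}
\end{equation}
Start from any parameter $s\ge0$, put $w(s)=\exp\int_0^s\beta/\alpha$ and
$\mu=w/\alpha>0$, and pass to the parameter $\bar s=\int_0^s1/\mu$. The
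velocity is multiplied by $\mu$. Hence $\alpha$ becomes the continuous
function $\mu\alpha=w$, and $\beta$ becomes
$\mu^2\beta=\mu\dot w=dw/d\bar s$. So we may assume \eqref{eq:gauge}.

Suppose that the mean value $\bar f=\frac1\ell\int_0^\ell f\,ds$ is positive,
and set
\[
u(s)=\frac1{2\alpha(s)}\int_0^s(\bar f-f).
\]
This function is continuous and piecewise smooth, and it vanishes at $0$ and
$\ell$. Therefore $c_\vep=(\sigma_\vep)^{\vep^mu}$ runs from $P$ to $q$. Since
$\alpha(\ds_\vep)=\alpha+O(\vep)$ and $\beta(\ds_\vep)=\beta+O(\vep)$,
equations \eqref{eq:slide} and \eqref{eq:gauge} give
\[
L(\dot c_\vep)=\vep^m\Big(f+2\frac{d}{ds}(\alpha u)\Big)+O(\vep^{m+1})
=\vep^m\bar f+O(\vep^{m+1}).
\]
For small $\vep>0$ the velocities of $c_\vep$ thus lie in
$N\cap\{L>0\}\subset A$. This contradicts $q\notin I^+(P)$.
\end{proof}

\begin{prop}\label{prop:horizon}
Let $P$ be a spacelike submanifold of codimension two, and suppose that
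$\Ric\ge0$ on $\C$. Then every $q\in E^+(P)\setminus P$ has the form
$q=\gamma_z(\ell)$, where $z$ is lightlike and normal to $P$, $\ell>0$, and
$\ell\,k(z)\le n-2$.
\end{prop}

\begin{proof}
Take a causal curve $\sigma\colon[0,\ell]\to M$ from $p\in P$ to $q$,
parametrized as in Lemma \ref{lem:key}, with breaks $s_j$. Let $V$ be a
continuous field along $\sigma$, smooth on each piece, with $V(0)\in T_pP$ and
$V(\ell)=0$. It is the variation field of a variation by curves from $P$ to
$q$. Indeed, take $\sigma_\vep(s)=\exp_{\sigma(s)}(\vep V(s))$ for a
Riemannian metric that is Euclidean near $p$ in a chart in which $P$ is a
coordinate subspace.

\emph{First order.} Apply Lemma \ref{lem:key} with $m=1$ to $V$ and to $-V$.
By \eqref{eq:first},
\[
\int_0^\ell g(V,D_s\ds)\,ds
+\sum_j\big(\theta_{\ds(s_j^+)}-\theta_{\ds(s_j^-)}\big)(V(s_j))
+\theta_{\ds(0)}(V(0))=0 .
\]
Fields $V$ supported inside one piece show that each piece is a geodesic.
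Fields supported near $s_j$ then give
$\theta_{\ds(s_j^+)}=\theta_{\ds(s_j^-)}$, so that $\ds(s_j^+)=\ds(s_j^-)$ by
Lemma \ref{lem:cone}(iii). What remains says that $z=\ds(0)$ is normal to $P$.
Thus $\sigma=\gamma_z|_{[0,\ell]}$.

\emph{Second order.} Choose a basis $e_1,\dots,e_{n-2}$ of $T_pP$ with
$g_z(e_i,e_j)=-\delta_{ij}$, and extend it to fields $E_i$ along $\sigma$ with
$E_i'=0$. By (b), $g(E_i,E_j)=-\delta_{ij}$ and $g(E_i,\ds)=0$ all along
$\sigma$. For each $i$ take a variation as above with field
$V_i=(1-s/\ell)E_i$, and let $a_i$ be its acceleration. Since
$g(V_i',\ds)=0$, equations \eqref{eq:first} and \eqref{eq:second} give
$L(\ds_\vep)=\vep^2f_i+O(\vep^3)$, where
\[
f_i=\frac{d}{ds}\,g(a_i,\ds)-\frac1{\ell^2}
-\Big(1-\frac s\ell\Big)^2g(\Rc_{\ds}E_i,E_i).
\]
Here $a_i(\ell)=0$, while $a_i(0)$ is the acceleration of a curve in $P$ with
initial velocity $e_i$. Apply Lemma \ref{lem:key} with $m=2$, sum over $i$,
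and use \eqref{eq:ric} and \eqref{eq:k}:
\[
0\ \ge\ \sum_{i=1}^{n-2}\int_0^\ell f_i\,ds
\ =\ k(z)-\frac{n-2}{\ell}+\int_0^\ell\Big(1-\frac s\ell\Big)^2\Ric(\ds)\,ds .
\]
The last integral is nonnegative, so $\ell\,k(z)\le n-2$.
\end{proof}

\section{Penrose's singularity theorem in a Finsler spacetime}
\label{sec:Penrose}

\begin{thm}\label{thm:Penrose}
Let $(M,L)$ be a Finsler spacetime that is globally hyperbolic or, more
generally, has closed diamonds. Assume that
\begin{enumerate}[\rm(1)]
\item there is a noncompact Cauchy hypersurface $S$;
\item there is a compact achronal trapped surface $P$;
\item $\Ric(v)\ge0$ for every lightlike vector $v$.
\end{enumerate}
Then $(M,L)$ is future lightlike incomplete. In fact, for some lightlike $z$
normal to $P$, the geodesic $\gamma_z$ is not defined on the whole interval
$[0,(n-2)/k(z)]$.
\end{thm}

\begin{proof}
Suppose that the last assertion fails, and write $E=E^+(P)$.

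\emph{The set $E$ is compact and nonempty.} The lightlike normals to $P$ of
$h$-length one form a closed subset $\Lambda$ of the unit sphere bundle over
$P$. So $\Lambda$ is compact, and $k$ is continuous and positive on it. By
continuity of the geodesic flow,
\[
K=\{\gamma_z(s): z\in\Lambda,\ 0\le s\le (n-2)/k(z)\}
\]
is compact. Since $\gamma_{cz}(s)=\gamma_z(cs)$ and $k(cz)=c\,k(z)$,
Proposition \ref{prop:horizon} gives $E\subset P\cup K$. Moreover, $E$ is
closed by Lemma \ref{lem:closed}, and it contains $P$ because $P$ is achronal.

\emph{The flow projects $M$ continuously onto $S$.} For $y\in M$ there is a
unique $\tau(y)\in\R$ such that $\rho(y):=\phi_{\tau(y)}(y)\in S$. The set $S$
is achronal, since a timelike curve from $S$ to $S$, prolonged by orbits at
both ends, would be inextendible and meet $S$ twice. Hence $I^-(S)$, $S$ and
$I^+(S)$ are pairwise disjoint, and
\[
\{\tau<t\}=\phi_{-t}(I^+(S)),\qquad \{\tau>t\}=\phi_{-t}(I^-(S)).
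\]
These sets are open, so $\tau$ and $\rho$ are continuous.

\emph{Every orbit meets $E$.} Let $W=\rho^{-1}(\rho(E))$ be the union of the
orbits that meet $E$. It is nonempty, and it is closed because $\rho(E)$ is
compact. Let $q\in E$. By Lemma \ref{lem:push}, $\phi_1(q)\in I^+(P)$. By the
same lemma $\phi_{-1}(q)\notin J^+(P)$, for otherwise $q\in I^+(P)$. Both
conditions are open. So for every $y$ near $q$, the arc
$\{\phi_t(y):|t|\le1\}$ meets the two disjoint open sets $I^+(P)$ and
$M\setminus J^+(P)$. Being connected, it also meets the complement of their
union, which is $E$. Thus $W$ contains a neighborhood of $E$, and since it is
the union of the sets $\phi_t(E)$ and is invariant under the flow, it is open.
As $M$ is connected, $W=M$.

It follows that $S=\rho(M)=\rho(E)$ is compact, contrary to (1).
\end{proof}

\section{Concluding Remarks}

We have recovered \cite[Theorem 7.6]{AJ}, including the variant with closed
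diamonds mentioned there, from Lemma \ref{lem:key} and a connectedness
argument. The metric was differentiated only near the lightcone, so its lack
of smoothness in timelike directions required no special treatment. We did not
need to count the lightlike normals to $P$, to prescribe the acceleration of a
variation, or to know that the horizon is a manifold. For $L(v)=g(v,v)$ with
$g$ Lorentzian, the argument proves the classical theorem for globally
hyperbolic spacetimes.

As in the Lorentzian case, the achronality of $P$ can be dropped, since it
served only to show that $E^+(P)\ne\emptyset$. If $P\subset I^+(P)$, then
finitely many sets $I^+(p_i)$ with $p_i\in P$ cover $P$, and some of the $p_i$
lie on a closed timelike curve. Traversed periodically, this curve would meet
$S$ either never or infinitely often. Finally, like \cite{AJ}, we have kept
the closedness of the diamonds as a hypothesis; for its relation to the
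existence of a Cauchy hypersurface, see \cite{Min15,Min19}.

\end{document}
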